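# Positive universal coefficients exist exactly in tame type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an exchange matrix has a positive system of universal geometric coefficients over ℤ if and only if every matrix in its mutation class satisfies $|b_{ij}b_{ji}|\le 4$. For connected matrices of size at least three, this means finite mutation type. As a consequence, Reading's Null Tangle Property holds for every marked surface with nonzero exchange matrix.

## 1. Introduction

Let $B$ be a skew-symmetrizable integer $n\times n$ matrix. Its mutations $B_t$ are indexed by the vertices $t$ of the $n$-regular tree, which we call *seeds*. A vector $v\in\mathbb R^n$, placed under $B$ as a coefficient row, mutates to vectors $v_t=(v_{k;t})_k$. Write $[a]_+=\max(a,0)$. A finite formal sum $\sum c_iv^i$ is a *coherent relation* if
$$\sum_i c_i\,[\pm v^i_{k;t}]_+=0\quad\text{for all $k$, all $t$ and both signs.}$$

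Let $R$ be $\mathbb Z$ or $\mathbb Q$. A subset of $R^n$ is *independent* if it supports no nontrivial coherent relation over $R$. It is an *$R$-basis* if, in addition, every vector of $R^n$ is coherently an $R$-combination of its elements. The basis is *positive* if these combinations have nonnegative coefficients. Reading proved that a geometric cluster algebra over $R$ is universal under coefficient specialization exactly when its coefficient rows form an $R$-basis [R1, Theorem 4.4].

**Previous results.** Universal geometric coefficients over $\mathbb Z$ were known in these cases:

- finite type [FZ, R1] and rank two [R1];
- genus-zero surfaces with at most three punctures and boundary components in total [R2];
- the once-punctured torus [R3], the four-punctured sphere [BMRV], and certain orbifolds [V];
- affine type (Reading and Stella, July 2026 [RS]);
- one further surface, the dread torus (Copher, November 2026 [Co]).

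**New results.** Call $B$ *tame* if $|b_{ij}b_{ji}|\le4$ in every $B_t$. Tame matrices have finite mutation type, and the converse holds for connected $B$ with $n\ge3$ [FST1].

**Theorem A.** *For every skew-symmetrizable integer matrix $B$, the following are equivalent.*

1. *$B$ is tame.*
2. *$B$ has a positive $\mathbb Z$-basis.*
3. *$B$ has a positive $\mathbb Q$-basis.*

The $\mathbb Z$-basis consists of the *atoms* defined in §2. Together with Reading's rank-two construction, Theorem A gives universal geometric coefficients over $\mathbb Z$ for every matrix of finite mutation type.

**Theorem B.** *Every marked surface with nonzero exchange matrix has the Null Tangle Property. The shear coordinates of its allowable curves are positive universal geometric coefficients over $\mathbb Z$ and $\mathbb Q$. The Curve Separation Property holds for all marked surfaces, including closed once-punctured surfaces.*

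This settles both problems left open in [R2]. The only surfaces with $B=0$ are the quadrilateral and the once-punctured digon.

**Theorem C.** *The $g$-vector fan is dense in types $X_6$, $F_4^{(*,+)}$, $F_4^{(*,*)}$, $G_2^{(*,+)}$ and $G_2^{(*,*)}$.*

These are the cases of the density problem left open by [Y1, §2.8] and [Y2].

The main new tool is Theorem 5. It derives independence of the atoms from information about proper submatrices, without enumerating curves or seeds. We do not treat bases over $\mathbb R$, or non-positive $\mathbb Z$-bases in infinite mutation type.

## 2. Points, atoms and a cocycle

Fix a positive diagonal matrix $D=\operatorname{diag}(d_i)$ with $DB$ skew-symmetric. A *point* is a family $v=(v_t)$ as above. We identify the space $V$ of points with $\mathbb R^n$ through the initial seed $t_0$. If $t'=\mu_kt$ and $r$ is row $k$ of $B_t$, then
$$v_{t'}=(v_t+[v_{k;t}]_+\,r)E,\qquad\text{where } uE=u+u_k([-r]_+-2e_k).\tag{1}$$
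Note that $E^2=1$. "By symmetry" will refer to $(B,v)\mapsto(-B,-v)$.

Points $u,v$ are *compatible* if $u_{k;t}v_{k;t}\ge0$ for all $k,t$. This is a closed condition. Any linear relation among pairwise compatible points is coherent.

Write $u\preceq v$, and call $u$ a *summand* of $v$, if $u$ and $v-u$ are compatible. This relation is transitive. A summand of $v$ is compatible with every point compatible with $v$.

An *atom* is a nonzero integer point whose only integer summands are $0$ and itself. The $\ell^1$-norm is additive on compatible points, so every integer point is a sum of pairwise compatible atoms. Hence **if the atoms are independent, they form a positive $\mathbb Z$-basis**, and these decompositions are unique.

The sets $\{v_t\ge0\}$ and $\{v_t\le0\}$ are the positive and negative *chambers* of $t$. Let $G^+$ and $G^-$ be their respective unions over all $t$. Thus $G^+$ is the support of the $g$-vector fan of $B^T$. Call $B$ *dense* if both $G^+$ and $G^-$ are dense in $V$.

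A *cluster point* is a point equal to some $\pm e_k$ in some seed. A *cluster summand* is a summand that is a positive multiple of a cluster point.

For seeds $s,t$, define
$$\omega_{s,t}(u,v)=\sum d_k^{-1}\big([u_k]_+[-v_k]_+-[-u_k]_+[v_k]_+\big).$$
The sum runs over the edges of the path from $s$ to $t$. Here $k$ is the edge label, and coordinates are taken at the start of the edge. The function $\omega$ is additive along paths, antisymmetric in $u,v$, and additive in each argument on compatible points. The points $u,v$ are compatible exactly when all $\omega_{s,t}(u,v)$ vanish.

Given a base seed and $K\subseteq[n]$, a *$K$-seed* is a seed reached by mutations in $K$. Let $B_K$ be the principal submatrix at the base seed. Restriction $v\mapsto v|_K$ preserves compatibility and coherent relations. For $j\notin K$, row $j$ restricts to a point $r_j$ of $B_K$. For $K$-seeds $s,t$, formula (1) gives
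$$v_{j;t}=v_{j;s}+d_j\,\omega_{s,t}(v|_K,r_j).\tag{2}$$
A *proper submatrix* means any $B_K$ with $K\ne[n]$, at any base seed.

We use three standard facts from [FZ, NZ]. They hold for all $B$ by sign-coherence and positivity [GHKK].

**(F1)** The points of a chamber are pairwise compatible.

**(F2)** Fix seeds $s,t$. Let $N_i\subset\mathbb Z_{\ge0}^n$ be the exponent set of the $F$-polynomial of the $i$th variable of $s$, with initial seed $t$. Then $0\in N_i$. If $u_s=-d_ie_i$, then
$$\omega_{s,t}(u,v)=h_i(v):=\min_{m\in N_i}\langle m,v_t\rangle .$$

**(F3)** With this notation, $v_s=v_tC+h(v)B_s$ for a matrix $C$ independent of $v$.

Fact (F3) is the tropicalization of [FZ, Proposition 3.13]. For (F2), we have $u_t=-gD$, where $g$ is the $g$-vector of the variable. Mutating the initial seed at $k$ gives
$$(1+y_k)^{-[-g_k]_+}F(y)=(1+y'_k)^{-[g_k]_+}F'(y').$$
See [FZ, Proposition 6.8 and its proof], together with the now proved Conjectures 6.10 and 7.12 there. Tropicalizing shows that $h_i$ changes by exactly one term of $\omega$.

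## 3. A criterion for independence

The pairing below extends the partial $F$-invariant of [CFM] to real points. Its convexity in both arguments is related to theta reciprocity [CMMM]. The important assertion is (c).

**Proposition 1.** *If $B$ is dense, there are continuous functions $\psi_t:V\times V\to\mathbb R_{\ge0}$ such that:*

- *(a) $\psi_t-\psi_s=\omega_{s,t}$;*
- *(b) $\psi_t(u,v)=0$ if $u_t\ge0$ or $v_t\le0$;*
- *(c) for each $e\in V$ there are seeds $t_j$ with $\psi_{t_j}(u,e)\to0$ for all $u$.*

*In particular, $\psi_t$ vanishes on compatible pairs.*

*Proof.* Suppose $u_s\ge0$ or $v_s\le0$. By (F1), (F2) and symmetry, $\omega_{s,t}(u,v)\ge0$ for all $t$. Hence $\omega_{s,t}(u,v)=\max_{s'}\omega_{s',t}(u,v)$. Define $\psi_t(u,v)$ to be this number.

In the coordinates of $t$, (F2) shows that $\psi_t(u,\cdot)$ is sublinear and nondecreasing for $u\in G^+$. Likewise $\psi_t(\cdot,v)$ is sublinear and nonincreasing for $v\in G^-$.

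Write $\psi=\psi_{t_0}$ and use the sup norm. By density, choose $p\in G^-$ with all initial coordinates at least $1$, and $q\in G^+$ with all initial coordinates at most $-1$. Put $M=\psi(q,p)$. For $u\in G^+$,
$$\psi(u,v)\le |v|\,\psi(u,p)\le M|u||v|.$$
The same bound holds for $v\in G^-$. By sublinearity, $\psi(u,\cdot)$ is $M|u|$-Lipschitz for $u\in G^+$, and $\psi(\cdot,v)$ is $M|v|$-Lipschitz for $v\in G^-$.

Therefore $\psi$, and with it each $\psi_t$, extends continuously to $V\times V$. Properties (a) and (b), sublinearity, monotonicity and the Lipschitz bounds persist. By continuity, $\psi(u,u)=0$, and $\psi_t$ is linear in either argument on any chamber.

For (c), fix $e$ and $\varepsilon>0$. Choose $e'\le e$ with $|e'-e|<\varepsilon$ in the interior of the negative chamber $\Delta$ of some seed $s$. Then $0\le\psi(e,e')\le\psi(e,e)=0$.

Apply (F2) with $t=t_0$. It expresses $\psi(e,e')$ as a strictly positive combination of the numbers $-h_i(e)\ge0$, so $h(e)=0$. By (F1), $h$ also vanishes on $\Delta$. Thus (F3) gives
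$$z_s=zC\qquad\text{for }z\in\Delta\cup\{e\}.$$

Fix $u$ and put $\iota(z)=\psi_t(u,z)+\psi_t(z,u)$. This is independent of $t$ and is $2M|u|$-Lipschitz. On $\Delta$ we have $\iota(z)=\psi_s(z,u)=\lambda(z_s)$ for a linear form $\lambda$. By convexity, $\psi_s(e,u)\ge\lambda(e_s)=\lambda(eC)$.

The linear form $z\mapsto\lambda(zC)$ agrees with $\iota$ near $e'$, so it is also $2M|u|$-Lipschitz. Therefore
$$\psi_s(u,e)=\iota(e)-\psi_s(e,u)\le\iota(e)-\lambda(eC)\le4M|u|\varepsilon .$$
The seed $s$ does not depend on $u$, which proves (c). For a compatible pair, $\psi_t$ is independent of $t$ by (a), so it vanishes by (c). ∎

**Lemma 2.** *Let $x=e_k$ in a base seed, let $I=[n]\setminus\{k\}$, and suppose $B_I$ is dense. There are a continuous function $w:V\to\mathbb R$ and $I$-seeds $t_j$ such that:*

- *(a) $v_{k;t_j}\to w(v)$ for every $v$;*
- *(b) for $\lambda>0$, we have $\lambda x\preceq v$ if and only if $w(v)\ge\lambda$;*
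- *(c) $\{w>0\}\subseteq\overline{G^+}$.*

*Proof.* By (2), $w(v)=v_{k;t}-d_k\psi_t(v|_I,r_k)$ is independent of the $I$-seed $t$. Proposition 1(c) gives (a). If $\lambda x\preceq v$, then $v_{k;t}\ge\lambda$ in every $I$-seed, so $w(v)\ge\lambda$.

Now suppose $w(v)>0$. Choose $v^j\to v$ with $v^j|_I\in G^+(B_I)$ and $w(v^j)>0$. In an $I$-seed where $v^j|_I\ge0$, the $k$th coordinate of $v^j$ is $w(v^j)$. So $v^j\in G^+$, and $w(v^j)x\preceq v^j$ by (F1). Passing to the limit proves (b) and (c). ∎

Call a point $c$ *confined to $K$* if $c_{j;t}=0$ for all $j\notin K$ and all $K$-seeds $t$. By (2), this means that $c$ is supported on $K$ in the base seed and $c|_K$ is compatible with every $r_j$. Call $c$ *confined* if this holds for some base seed and some $K\neq[n]$. For example, row $k$ of $B_t$, viewed as a point at $t$, is confined to $[n]\setminus\{k\}$.

**Lemma 3.** *Let $c$ be confined to $K$, with $B_K$ dense. If $c|_K\preceq v|_K$, then $c\preceq v$.*

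*Proof.* Work in the base seed $s$ and put $z=v-c$. Choose points $u^m\to c|_K$ of $B_K$, with $u^m\ge0$ in a $K$-seed $t_m$. Extend $u^m$ by zero in the seed $t_m$ to a point $\tilde u^m$ of $B$. For $j\notin K$, (2) and Proposition 1 give
$$\tilde u^m_{j;s}=d_j\psi_s(u^m,r_j)\to d_j\psi_s(c|_K,r_j)=0.$$
Hence $\tilde u^m\to c$. For any seed $t$ of $B$, (F2) and symmetry give $\omega_{t_m,t}(\tilde u^m,z)\ge0$. So
$$\omega_{s,t}(\tilde u^m,z)\ge-\omega_{t_m,s}(\tilde u^m,z)=-\psi_s(u^m,z|_K)\to0.$$
Thus $\omega_{s,t}(c,z)\ge0$. By symmetry it is also at most $0$. So $c$ and $z$ are compatible. ∎

**Definition 4.** $B$ has *property (R)* if every nonzero rational point, outside at most one ray, has a cluster summand or a nonzero rational confined summand.

**Theorem 5.** *Suppose $B$ has property (R), and every proper submatrix is dense and has independent atoms. Then the atoms of $B$ are independent.*

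*Proof.* Let $\sum c_aa$ be a coherent relation among distinct atoms.

Suppose an atom $a$ has a cluster summand $\lambda x$. By symmetry, assume $x=e_k$ in some seed. By Lemma 2(a), $w$ takes integer values on integer points. By Lemma 2(b), $x$ is then the only atom with $w>0$, so $a=x$. Letting $j\to\infty$ in $\sum c_{a'}[a'_{k;t_j}]_+=0$ gives $c_a=0$.

Suppose instead that $a$ has a nonzero rational summand $c$ confined to $K\ne[n]$. Choose $N\ge1$ with $Nc$ integral, and an atom $u\preceq Nc|_K$ of $B_K$. Then $u\preceq Na|_K$, so $u\preceq a|_K$ by unique decomposition for $B_K$.

The point $u$ is compatible with every $r_j$, so its extension by zero $\tilde u$ is confined to $K$. By Lemma 3, any atom $a'$ with $u\preceq a'|_K$ equals $\tilde u$. Thus $a$ is the only atom whose restriction contains $u$. Restrict the relation to $K$ and expand it in atoms of $B_K$. The coefficient of $u$ gives $c_a=0$.

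At most one atom remains, namely the one on the exceptional ray. It is a nonzero vector, so its coefficient vanishes too. ∎

## 4. Tame matrices

### 4.1. Classification and density

The *diagram* of $B$ records the signs of the $b_{ij}$ and the products $|b_{ij}b_{ji}|$. Connected matrices with the same diagram are conjugate by a positive rational diagonal matrix. This conjugation rescales points and preserves both density and (R). So we may choose any matrix for each diagram.

By [FST1, FST2], every connected tame diagram is mutation equivalent to one of the following:

- a diagram of finite or affine type;
- the diagram of a triangulated orbifold with $n\ge3$, surfaces included;
- $X_6$ or $X_7$;
- an *elliptic* diagram: $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, $F_4^{(*,+)}$, $F_4^{(*,*)}$, $G_2^{(*,+)}$ or $G_2^{(*,*)}$.

We use the following known results.

**(K1)** In finite type, $G^+=V$ [R1]. In affine type, $G^+$ is dense, and $V$ is covered by cones of pairwise compatible points spanned by cluster points and one further fixed ray [RS, §2]. So these types are dense and satisfy (R).

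**(K2)** Orbifolds with nonempty boundary give dense matrices [Y2].

**(K3)** For closed orbifolds, $X_7$ and the elliptic types, every nonzero integer coefficient row has unbounded coordinates under mutation [FeT].

Let $Z$ be the set of limits of sequences $v^j\in V$ for which there are seeds $t_j$ with $v^j_{t_j}\ge0$ and $v^j_{t_j}\to0$.

**Lemma 6.** *Suppose all proper submatrices are dense. Then every point of $\overline{G^+}\setminus Z$ has a cluster summand. Every connected subset of $V\setminus Z$ that meets $G^+$ lies in $\overline{G^+}$.*

*Proof.* Let $v\notin Z$ be a limit of points $v^j\in G^+$. After passing to a subsequence, $\varepsilon x^j\preceq v^j$ for a fixed $\varepsilon>0$ and points $x^j$, each equal to some $e_k$ in some seed. The $x^j$ are bounded integer vectors, so we may take them all equal to one point $x$. Then $\varepsilon x\preceq v$.

By Lemma 2, $v$ is interior to $\overline{G^+}$. Hence $\overline{G^+}\setminus Z$ is open and closed in $V\setminus Z$. ∎

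The quiver $X_7$ has a centre $0$ and three *wings*, with arrows $0\to a_i\Rightarrow b_i\to0$ for $i=1,2,3$. Here $\Rightarrow$ is a double arrow. Deleting the vertex $k=b_3$ gives $X_6$.

The kernel of the matrix of $X_7$ is spanned by $\gamma=(2,1,\dots,1)$. Put $\deg v=\langle\gamma,v\rangle$. By (1), $\deg v=\langle\gamma_t,v_t\rangle$ in every seed, where $\gamma_t$ is a primitive kernel vector of $B_t$. The $\gamma_t$ are bounded because the mutation class is finite.

**Proposition 7.** *Type $X_6$ is dense. Every proper submatrix of a connected tame matrix is dense.*

*Proof.* A component of a proper submatrix is tame and has a nonzero bounded coefficient row $r_j$. By (K1)–(K3), it is dense or has type $X_6$. It therefore suffices to treat $X_6$, whose own proper submatrices are dense by this argument.

Let $I$ be the vertex set of $X_6\subset X_7$. For a point $v$ of $X_6$ and an $I$-seed $t$, put
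$$\ell_t(v)=\sum_{i\in I}\gamma_{i;t}v_{i;t}=\deg\tilde v-\tilde v_{k;t},$$
where $\tilde v$ is any extension of $v$ to $X_7$. By (2), $\ell_t(v)=\ell_s(v)-\omega_{s,t}(v,r_k)$.

Every seed of $X_6$ has a maximal green sequence [M]. So if $v_s\ge0$, there is a seed $s'$ in which $v_{s'}$ is a permutation of $-v_s$. By (F2) and symmetry, $\ell_{s'}(v)\le\ell_t(v)\le\ell_s(v)$. Thus $|\ell_t(v)|$ is at most a fixed constant times $|v_s|$, and
$$Z\subseteq Y:=\{v:\ \ell_t(v)=0\text{ for all $I$-seeds }t\}.$$
Points of $Y$ are compatible with $r_k$, whose initial coordinate at $0$ is $1$. So $Y$ lies in the half-hyperplane $\{\ell_{t_0}=0,\ v_0\ge0\}$. Its complement is connected and dense, and Lemma 6 shows that $G^+=G^-$ is dense. ∎

We now verify (R) in the remaining types. When $B$ is obtained by folding a skew-symmetric matrix $\hat B$, its seeds are those reached by mutating whole orbits. Its points are the points of $\hat B$ that are constant on orbits.

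### 4.2. Orbifolds

Choose the matrix with a local unfolding [FST1, FST2]. Each orbifold point becomes a *special* puncture of a marked surface, and the other marked points are called *ordinary*. Each pending arc becomes two tagged arcs differing only at the special puncture.

All tagged triangulations of this form occur as seeds, with one exception. For a closed orbifold with one ordinary puncture, we use only those tagged plain there.

Rational points are rational laminations [FoT, Theorems 13.5–13.6] that are invariant under reversing the spirals at each special puncture. Equivalently, they have no spirals there. Each curve $\lambda$ of such a lamination, with its weight, is a summand, because disjoint curves have compatible shear coordinates.

Suppose $\lambda$ is not closed. It follows an arc $\alpha$ with ordinary endpoints. Choose a triangulation containing $\alpha$, or, if $\alpha$ cuts out a once-punctured monogon, containing the two tagged arcs inside it. Match the tags to the spirals of $\lambda$, keeping plain tags in the exceptional case above. The nonzero shear coordinates of $\lambda$ then have one sign, so $\lambda$ has a cluster summand.

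Suppose $\lambda$ is closed. If it is disjoint from an ordinary or pending arc, it is confined, since its coordinate at that arc is always zero. From an ordinary marked point, draw a loop that runs to $\lambda$, follows it once without crossing it, and returns. This produces such an arc unless the loop is a boundary segment.

If the construction fails on two sides that both contain ordinary marked points, the orbifold is an annulus with $n=2$. So for $n\ge3$, failure means that there is only one ordinary marked point and $\lambda$ is parallel to the boundary. There is at most one such curve. This proves (R).

### 4.3. Types $X_7$ and $X_6$

Call a seed of $X_7$ *standard* if its quiver has the form given above. Write $x$ for the central cluster variable and $a_i,b_i$ for the wing variables. There are two moves between standard seeds.

A *twist* mutates one wing vertex. It replaces $(a,b)$ by $(b,(b^2+x)/a)$, or does the inverse.

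A *flip* of wing 1 mutates at $0$, then $a_1$, then $b_1$. With $P=a_2a_3$ and $Q=b_2b_3$, the new variables are
$$z=\frac{a_1P+b_1Q}{x},\qquad a_1'=\frac{Q+b_1z}{a_1},\qquad x'=\frac{zQ+a_1'P}{b_1}.$$
The new centre is $x'$. The new wings are $(z,a_1')$, $(b_2,a_3)$ and $(b_3,a_2)$. Flips of the other wings are defined by renumbering.

The following invariant is suggested by the genus-two interpretation of $X_7$ [CS].

**Lemma 8.** *Both moves preserve*
$$W=\frac{K_1^2+K_2^2+K_3^2+K_1K_2K_3-4}{x},\qquad K_i=\frac{a_i^2+b_i^2+x}{a_ib_i}.$$

*Proof.* A twist preserves $x$ and each $K_i$. For the flip, substitution shows that $K_1$ is unchanged and that
$$xx'=P^2+Q^2+PQK_1.\tag{3}$$
Let $\epsilon_j$ be the elementary symmetric functions of $a_2^2,b_2^2,a_3^2,b_3^2$. Eliminating $K_1$ by (3) gives
$$P^2Q^2W=(xx'-P^2-Q^2)(x+x'+\epsilon_1)+x(a_2^2b_2^2+a_3^2b_3^2)+x'(a_2^2b_3^2+a_3^2b_2^2)+2\epsilon_3 .$$
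This is invariant under the simultaneous exchanges $x\leftrightarrow x'$ and $b_2\leftrightarrow b_3$, as required. ∎

**Property (R) for $X_7$.** Since the $\gamma_t$ are bounded, $Z\subseteq\{\deg=0\}$. By Lemma 6 and symmetry, every point of nonzero degree has a cluster summand.

Let $v\ne0$ be rational of degree $0$. After scaling, $v=-\delta B$ with $\delta\in\mathbb Z^7$. Mutate $\delta$ by the max-plus exchange relations. Then $v_t=-\delta_tB_t$ in every seed [FZ, Proposition 3.9].

For positive real variables, $K_i\ge2$, so $x\ge16/W$. Give the initial variables the values $T^{\delta_i}$ and let $T\to\infty$. By Lemma 8, the central entry $\delta_0$ is bounded below over all seeds reached by the two moves. Choose such a seed minimizing it. Subtracting a multiple of $\gamma$, which does not change $v$, we may assume $\delta_0=0$.

The twists of a wing give the consecutive pairs of a sequence $(c_j)_{j\in\mathbb Z}$ satisfying
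$$c_{j-1}+c_{j+1}=2[c_j]_+.\tag{4}$$
If no term is negative, the sequence is affine and nonnegative, hence constant.

Suppose a wing $\{a,b\}$ has constant value $c>0$. The point $-c(e_a+e_b)B$ is confined to this wing and agrees with $v$ on it. By Lemma 3 it is a summand of $v$, and we are done.

Otherwise, by (4), each wing can be twisted into one of three forms:

- both entries are zero;
- both entries are negative;
- one entry is zero and one is negative, in whichever order we wish.

Put $m_i=-\delta_{a_i}-\delta_{b_i}$ and number the wings so that $m_1\le m_2\le m_3$. Then $m_3>0$. By (3), flipping wing 1 gives the central entry
$$\max\big(2\delta_{a_2}+2\delta_{a_3},\ 2\delta_{b_2}+2\delta_{b_3},\ m_1-m_2-m_3\big).$$
This can be made negative if $m_2>0$, or if both entries of wing 3 are negative. By minimality, $\delta$ therefore has exactly one nonzero entry, and that entry is negative. So $v$ is a positive multiple of a row of the exchange matrix, and is confined.

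**Property (R) for $X_6$.** By Lemma 6 and the proof of Proposition 7, it suffices to treat rational $v\in Y$. Such a point extends to a point $\tilde v=-\delta B$ of $X_7$ with $\tilde v_{k;t}=0$ in all $I$-seeds. Scale so that $\delta$ is integral.

In a standard $I$-seed, let $k^*$ be the wing partner of $k$. The condition $\tilde v_{k;t}=0$ reads $\delta_0=2\delta_{k^*}$. Minimize $\delta_0$ using only moves that do not mutate $k$, and normalize it to $0$.

Suppose a wing not containing $k$ has a negative term in its sequence. A suitable twist, followed by a flip of the remaining wing, makes that term the partner of $k$. The new central entry is negative, a contradiction.

So both wings not containing $k$ are constant. If one is positive, it gives a confined summand of $v$ as before. Otherwise only $\delta_k$ can be nonzero. Both of its neighbours in (4) are zero, so $\delta_k\le0$. Thus $v$ lies on the single ray spanned by $r_k$.

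### 4.4. Elliptic types

For $\mathbf p=(p_i)$, let $Q_{\mathbf p}$ consist of a double arrow $1\Rightarrow2$ and, for each $i$, a tail of $p_i-1$ vertices. The first vertex $o_i$ of each tail has arrows $2\to o_i\to1$. By [FST1, GK], the elliptic types are:

- $Q_{333}$, $Q_{442}$ and $Q_{632}$, for which we put $\sigma=1$;
- the folds of $Q_{2222}$ and $Q_{333}$ by an automorphism $\sigma$ cyclically permuting three tails;
- the folds of $Q_{333}$ and $Q_{442}$ by an automorphism $\sigma$ exchanging two equal tails.

Each mutation class is invariant under reversing all arrows, so sign conventions do not matter. Let $\hat B$ be the unfolded matrix and $\hat n$ its size. In all cases $n\ge4$.

Take the tubular weighted projective line with weights $\mathbf p$, with its weighted points placed so that $\sigma$ acts on it. We use the following standard facts.

**(E1)** [LM] Each indecomposable sheaf has a slope in $\mathbb Q\cup\{\infty\}$, preserved by $\sigma$ and by the Auslander–Reiten translation $\tau$. If $X$ has smaller slope than $Y$, then $\operatorname{Hom}(Y,X)=0=\operatorname{Ext}^1(X,Y)$. The sheaves of one slope form tubes of bounded rank.

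**(E2)** [LM] The Euler quadratic form on $K_0\otimes\mathbb R$ is positive semidefinite. Its radical $H$ is a plane and is the fixed space of $\tau$. The Euler form $\langle\,,\rangle$ is skew and nondegenerate on $H$. Each rational line in $H$ is spanned by a class $\eta_q$ of slope $q$, and the classes of slope $q$ span the hyperplane $\eta_q^\perp$.

**(E3)** [BKL, DK] In the cluster category $\mathcal C$, all cluster-tilting objects are connected by mutations, and they model the seeds of $\hat B$. The squid tilting sheaf is $\sigma$-stable and has quiver $Q_{\mathbf p}$. The indices of a rigid object $Y$ form a point $\operatorname{ind}Y$, which determines $Y$.

**Step 1: the set $Z$.** Let $v\in Z$. Then $v=\lim_j\sum_l\lambda^j_l\operatorname{ind}Y^j_l$, where $0\le\lambda_l^j\to0$ and the $Y_l^j$ are the summands of a cluster-tilting object.

Fix $\hat n+1$ twists of the canonical tilting bundle with disjoint slope intervals. Along a subsequence, the interval of one of them, $T$, contains no slope of any $Y^j_l$.

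If $Y$ has slope above this interval, there is an exact sequence $0\to T^1\to T^0\to Y\to0$ with $T^i\in\operatorname{add}T$. So $\operatorname{ind}_TY=[Y]$. If its slope is below the interval, the dual sequence for $\tau^{-1}Y$ gives $\operatorname{ind}_TY=-[\tau^{-1}Y]$.

By (F1), the vectors $\lambda^j_l[Y^j_l]$ are bounded. We may assume they converge to vectors $z_l$. Since $\langle Y^j_l,Y^j_l\rangle=1$, each $z_l$ lies in $H$. Rigidity gives $\langle z_l,z_{l'}\rangle\ge0$ for all $l,l'$. By (E2), the $z_l$ therefore lie on one line, and $v_T=\sum\pm z_l\in H$.

Thus $Z$ lies in a finite union of polyhedral cones of dimension at most $2$. As $n\ge4$, the complement of this union is connected and dense. By Lemma 6, $G^+$ is dense and every point outside $Z$ has a cluster summand. With Proposition 7, this proves Theorem C.

Now let $v\in Z$ be rational and nonzero. The line containing the $z_l$ is then spanned by some $\eta_q$. We show that $v$ is confined.

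**Step 2: some seed of $B$ contains a sheaf of slope $q$.** The $\sigma$-orbit sums of quasi-simple sheaves of slope $q$ span the invariant part of $\eta_q^\perp$. That space has dimension at least $n-1\ge3$. So some orbit $O$ has sum outside $H$, and is not $\tau$-stable.

Since $\sigma$ commutes with $\tau$, no $S\in O$ has $\tau S\in O$. Hence $X=\bigoplus_{S\in O}S$ is rigid, and $\operatorname{ind}X\in V$.

Fix $S\in O$ and apply Lemma 2 to the cluster point $\operatorname{ind}S$ of $\hat B$. The function $w$ is positive at $\operatorname{ind}X$, hence at some point of the dense set $G^+(B)$. So $\operatorname{ind}S\ge0$ in some seed of $B$. By (E3), that seed contains $S$.

**Step 3: the coordinate of $v$ at $S$ vanishes.** In any seed containing $S$, the $S$-coordinate of $\operatorname{ind}Y$ has absolute value at most
$$\dim\operatorname{Hom}_{\mathcal C}(S,Y)+\dim\operatorname{Hom}_{\mathcal C}(Y,S[1]).$$
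This is the sum of the dimensions of $\operatorname{Hom}(S,Y)$, $\operatorname{Ext}^1(\tau S,Y)$, $\operatorname{Ext}^1(S,Y)$ and $\operatorname{Ext}^1(Y,S)$.

For rigid indecomposable $Y$ of slope $q$, these dimensions are uniformly bounded. For other slopes, (E1) bounds each by the absolute value of the corresponding Euler form. Now $\lambda^j_l\to0$ and $\lambda_l^j[Y_l^j]\to z_l\in\mathbb R\eta_q$, while $\eta_q$ is orthogonal to $S$ and $\tau S$. So the $S$-coordinate of $v$ is zero in every seed containing $S$. Thus $v$ is confined, and (R) holds.

**Proof of Theorem A, (1)⇒(2)⇒(3).** We prove independence of the atoms by induction on $n$. The atoms of a disconnected matrix are those of its components, so assume $B$ is connected. It satisfies (R). Its proper submatrices are tame, and are dense by Proposition 7. Theorem 5 completes the induction. Clearing denominators shows that a positive $\mathbb Z$-basis is a positive $\mathbb Q$-basis. ∎

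## 5. Matrices that are not tame

The next lemma holds for every $B$. Its proof is a form of Bongartz completion; compare [CGY].

**Lemma 9.** *Let $[n]=J\sqcup K$ and $x=\sum_{j\in J}e_j$. Let $S$ be the set of points compatible with $x$. Two points of $S$ are compatible whenever their restrictions to $K$ are.*

*Proof.* We claim that for each seed $t$ there are a $K$-seed $s$ and an invertible matrix $L$ such that:

- $a_t=a_sL$ for all $a\in S$;
- the columns of $L^{-1}$ indexed by $K$ are nonnegative.

This holds at $t_0$. Suppose it holds at $t$, and let $t'=\mu_it$.

The set $S$ contains the positive chamber of $s$, so $L$ is a $C$-matrix. By [NZ], both $L$ and $L^{-1}$ have sign-coherent columns, and $DB_t=L^TDB_sL$. Both $L$ and $DLD^{-1}$ are unimodular, the latter being a $C$-matrix for $-B^T$.

*Case $x_{i;t}\ne0$.* The coordinate $a_{i;t}$ has one weak sign on $S$, so mutation at $i$ is linear on $S$. Keep $s$. Only row $i$ of $L^{-1}$ changes. Each column indexed by $K$ is orthogonal to $x_t$, so it has a positive entry outside row $i$. By sign-coherence it stays nonnegative.

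*Case $x_{i;t}=0$.* By sign-coherence, column $i$ of $L$ is supported on $K$. Thus $e_i=\sum_{k\in K}L_{ki}L^{-1}e_k$ is a combination of independent nonnegative columns, with coefficients of one sign. By unimodularity, $Le_i=e_k$ and $d_i=d_k$ for a single $k\in K$. Consequently
$$a_{i;t}=a_{k;s}\qquad(a\in S),\tag{5}$$
and row $i$ of $B_t$ equals row $k$ of $B_s$ times $L$.

Put $s'=\mu_ks$. Let $E$ and $E'$ be the matrices in (1) for $t\to t'$ and $s\to s'$. Then $a_{t'}=a_{s'}E'LE$ on $S$. Column $k$ of the new inverse $EL^{-1}E'$ is $e_i$. The other columns indexed by $K$ change only in row $i$ and have a positive entry elsewhere, so they stay nonnegative. This proves the claim.

Now fix $i$ and $t$. Either all points of $S$ agree weakly in sign with $x_{i;t}\neq0$, or (5) identifies this coordinate with one in a $K$-seed. The lemma follows. ∎

**Proof of Theorem A, (3)⇒(1).** Suppose $B$ is not tame. After mutating and renumbering, $|b_{12}b_{21}|\ge5$. Put $K=\{1,2\}$.

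By [R1, §9], the complement of $G^+(B_K)$, together with $0$, is a two-dimensional cone $\Gamma$ spanned by vectors $v^+,v^-$ of irrational slope. It is a maximal set of pairwise compatible points.

Choose $u^m\to v^+$ with $u^m\ge0$ in a $K$-seed $t_m$. Extend $u^m$ by zero there to $\tilde u^m$. By (2) and the monotonicity in (F2), for $j\notin K$,
$$0\le\tilde u^m_{j;t_0}\le d_j|r_j|\;\omega_{t_m,t_0}(u^m,(1,1)).$$
The point $(1,1)$ is negative in a $K$-seed $s$ two mutations from $t_0$. As at the start of the proof of Proposition 1, the last factor therefore equals $\omega_{s,t_0}(u^m,(1,1))$, which is bounded.

So a subsequence of $\tilde u^m$ converges to an extension $\tilde v^+$ of $v^+$ that is compatible with each $e_j$, $j\notin K$. Construct $\tilde v^-$ in the same way. By Lemma 9, the points $\tilde v^+$, $\tilde v^-$ and $e_j$ $(j\notin K)$ are pairwise compatible. They span an $n$-dimensional cone $\Omega$ that restricts onto $\Gamma$.

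Suppose a positive $\mathbb Q$-basis exists. Expand a rational point $a\in\Omega$ coherently as $\sum c_i\beta^i$ with $c_i>0$. Then $[\pm a_{k;t}]_+=\sum c_i[\pm\beta^i_{k;t}]_+$. So every nonzero coordinate of $\beta^i$ has the strict sign of the corresponding coordinate of $a$.

The basis elements arising from all such $a$ are therefore compatible with $\Omega$ and with one another. Any linear relation among them would be coherent, so there are at most $n$ of them. Their restrictions lie in $\Gamma$ by maximality, and they span a closed cone containing a dense subset of $\Gamma$. Hence $\Gamma$ is a rational cone, a contradiction. ∎

## 6. Proof of Theorem B

We show that the atoms are exactly the shear vectors of allowable curves.

By [R2, Theorem 4.4], integer points correspond bijectively to integral quasi-laminations. The curves of a quasi-lamination give compatible points. This is the half of [R2, Proposition 4.6] whose proof does not use Curve Separation. So every atom is an allowable curve.

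Conversely, decompose an allowable curve $\lambda$ into compatible atoms. If the surface has the Curve Separation Property, these atoms form a quasi-lamination. The bijection then forces $\lambda$ to be an atom. By [R2, Theorem 6.1], this covers every surface except the closed once-punctured ones.

On a closed once-punctured surface, a non-closed allowable curve is a cluster point, hence an atom. A closed curve $\lambda$ is disjoint from some arc $\alpha$, as in §4.2. Cutting along $\alpha$ gives a surface each of whose components has boundary, so $\lambda$ restricts to an atom there. Every summand of $\lambda$ has coordinate zero at $\alpha$. Hence $\lambda$ is an atom of the original surface too.

By §4, the allowable curves thus form a positive basis over $\mathbb Z$ and $\mathbb Q$. A nonzero exchange matrix of a connected marked surface has no zero row. In that case null tangles are exactly coherent relations [R2, Proposition 7.9], so every null tangle is trivial. Curve Separation for closed once-punctured surfaces follows from [R2, Corollary 7.14]. ∎
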